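# The Dynamic Complexity of Existential Updates

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies three fragments of DynFO that extend the quantifier-free class DynProp: DynQF, which has auxiliary functions, DynCQ, whose updates are conjunctive queries, and DynEFO, whose updates are existential formulas. For graph queries, lower bounds for these classes were known only for unary auxiliary data. We prove lower bounds for binary auxiliary data, which can be larger than the graph itself. The existence of an $r$-clique can be maintained in binary DynQF if and only if $r\le 3$, and the binary versions of DynCQ, DynEFO and DynFO are pairwise different. The bounds allow arbitrary precomputation and extend to every arity $k\ge 2$ with $k$-ary inputs. On the positive side, directed reachability can be maintained by conjunctive queries alone.

## 1 Introduction

A dynamic program keeps the answer to a query up to date while tuples are inserted into and deleted from a structure. It stores auxiliary data, which it redefines by logical formulas after each change. With first-order formulas this gives the class DynFO of Patnaik and Immerman [13], which contains even directed reachability [2].

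Much less is known about what dynamic programs cannot do. The state of affairs depends on the update language.

**No quantifiers, no functions.** Gelade, Marquardt and Schwentick [7] proved lower bounds for DynProp that hold for auxiliary relations of every arity. Further bounds followed in [17, 19, 20].

**Auxiliary functions.** For DynQF, lower bounds are known when the functions are unary [19, 20]. Zeume [19] proved such bounds for clique queries and explained why the Ramsey-based method does not extend to binary functions.

**Quantifiers.** Dong and Su [5] proved lower bounds for graph queries with unary auxiliary relations. The bounds for higher arities use inputs of still higher arity [5, 6]. Zeume and Schwentick [21] identified the fragments DynCQ and DynEFO and left open whether DynCQ, DynEFO and DynFO differ.

These lines of work share an open problem: *prove a lower bound for a graph query against binary auxiliary data when the updates may use functions or quantifiers.* Such data has room for the whole graph and more, so comparing its size with the size of the input shows nothing.

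We solve this problem for DynQF, DynCQ and DynEFO. The starting point is the idea behind the lower bounds of [7]: the outcome of a few updates is determined by the type of a small part of the state, and there are too few types to account for all inputs. In [7] the small part is a set of nodes. Functions and existential witnesses can lead out of any small set of nodes, so we use a set of memory cells instead. Most of these cells are chosen at random. They determine the outcome of only a small fraction of the possible updates, but we arrange that this fraction already reveals too much about the graph.

Our contributions are the following (see also Table 1).

- The existence of an $r$-clique can be maintained in binary DynQF exactly for $r\le 3$. (Section 3)
- On graphs, binary DynCQ is strictly weaker than binary DynEFO, which is strictly weaker than binary DynFO. (Section 3)
- Directed reachability is in DynCQ. Thus its maintenance needs neither negation, nor disjunction, nor universal quantification. (Section 4)
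- The lower bounds hold for every arity $k\ge2$ with $k$-ary inputs. This gives arity hierarchies for all three fragments. (Section 5)

| Query on graphs | is in | is not in |
|---|---|---|
| there is a 4-clique | $\mathrm{DynQF}_3$ | $\mathrm{DynQF}_2$ |
| there is no 4-clique | $\mathrm{DynEFO}_2$, $\mathrm{DynCQ}_4$ | $\mathrm{DynCQ}_2$ |
| the nodes in no 4-clique | $\mathrm{DynFO}_2$, $\mathrm{DynEFO}_3$ | $\mathrm{DynEFO}_2$ |
| reachability | $\mathrm{DynCQ}$ | |

*Table 1: The main results for graphs. Subscripts bound the arity of the auxiliary data.*

Two limits should be stated plainly. We do not prove a lower bound for binary DynFO with unrestricted quantification. Also, we separate the fragments of [21] at each fixed arity, but not when the arity is unrestricted.

**Related work.** Choosing memory cells at random is the *cell sampling* technique of Siegel [16], Panigrahy, Talwar and Wieder [11] and Larsen [10]. Lower bounds from set disjointness for data structures of near-linear size go back to Pătraşcu [12], and Wang and Yin [18] proved lower bounds for certificates in data structures. Our argument belongs to this family, but we give it in full.

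DynQF was introduced by Hesse [8]. Our upper bound for cliques is the counting program of [7], with attention to its arity. Storing answers one update ahead, and simulating functions by conjunctive queries, are ideas from [21]. Regular languages under positive existential updates with unary relations are studied in [1].

Maintaining reachability by counting walks modulo a prime is due to King and Sagert [9] and Sankowski [15]. Datta, Mukherjee, Vortmeier and Zeume [4] brought this approach to DynFO, using many primes and the periodic restarts of [3]. Our contribution in Section 4 is to organise this computation so that a single existential choice is its only use of quantification.

## 2 Definitions

### 2.1 Dynamic Programs and Complexity Classes

The domain is $[n]=\{1,\dots,n\}$ with $n\ge2$. The input is a relation $E$ of fixed arity, which is initially empty. An *update* is $\mathrm{ins}(\bar a)$ or $\mathrm{del}(\bar a)$ for a tuple $\bar a$.

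*Dynamic programs.* Besides $E$, a program has finitely many *auxiliary* and *built-in* symbols. For each $n$ it fixes the built-in symbols and the initial values of the auxiliary symbols in an arbitrary way. This is the *precomputation*. A *state* interprets all symbols, and the built-in ones never change.

For each auxiliary relation $R$ and each operation $\mathrm{op}\in\{\mathrm{ins},\mathrm{del}\}$ there is a formula $\varphi^R_{\mathrm{op}}(\bar y;\bar x)$. After the update $\mathrm{op}(\bar a)$, the relation $R$ consists of those $\bar b$ for which $\varphi^R_{\mathrm{op}}(\bar a;\bar b)$ held in the old state. Auxiliary functions are redefined in the same way by terms. Terms are built from variables, function symbols and case distinctions $\mathrm{ite}(\varphi,t_1,t_2)$ with quantifier-free $\varphi$.

We write $\alpha(S)$ for the state reached from $S$ by an update sequence $\alpha$. A program *maintains* a query if a distinguished auxiliary relation $\mathrm{Ans}$ always equals the result of the query.

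*Complexity classes.* DynQF consists of the queries maintained with quantifier-free formulas and terms. The other three classes use relations only. Their update formulas are

- arbitrary first-order formulas for DynFO,
- formulas $\exists\bar z\,\psi$ with quantifier-free $\psi$ for DynEFO, and
- formulas $\exists\bar z\,\psi$ with a conjunction of atoms $\psi$ for DynCQ.

A program is *$k$-ary* if all its auxiliary symbols have arity at most $k$. Built-in symbols may have any arity. A subscript $k$ restricts a class to $k$-ary programs.

*Cells.* A *cell* is the symbol $E$ or an auxiliary symbol, together with a tuple of arguments. Its *content* in a state is a truth value or a domain element. A $k$-ary program with a $k$-ary input has $O(n^k)$ cells.

### 2.2 Queries

For binary $E$, two distinct nodes are *adjacent* if $E$ contains them as a pair in at least one order. The Boolean query $\mathrm{Clique}_r$ asks whether there are $r$ pairwise adjacent nodes, and $\mathrm{NoClique}_r$ is its negation. The unary query $\mathrm{Outside}_r$ returns the nodes that belong to no $r$-clique. The binary query $\mathrm{Reach}$ returns the pairs $(u,v)$ with a directed path, possibly empty, from $u$ to $v$.

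## 3 Dynamic Complexity of Cliques

We first illustrate what binary functions can do.

**Example 3.1.** To maintain $\mathrm{Clique}_3$, store the number $g$ of triangles and, for distinct $x,y$, the number $f(x,y)$ of their common neighbours. Numbers are written with a constant number of digits in base $n$, and addition of digits is built in.

When $u$ and $v$ become adjacent, $g$ grows by $f(u,v)$. Moreover, $f(u,y)$ and $f(y,u)$ grow by one for each neighbour $y\ne u$ of $v$, and symmetrically for $v$. When $u$ and $v$ cease to be adjacent, the same amounts are subtracted. Hence $\mathrm{Clique}_3\in\mathrm{DynQF}_2$. ∎

For 4-cliques, the same approach counts the common neighbours of three nodes. The main theorem shows that no binary data can replace these counts.

**Theorem 3.2.** *Let $r\ge4$.*

1. $\mathrm{Clique}_r\notin\mathrm{DynQF}_2$.
2. $\mathrm{NoClique}_r\in\mathrm{DynEFO}_2\setminus\mathrm{DynCQ}_2$.
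3. $\mathrm{Outside}_r\in\mathrm{DynFO}_2\setminus\mathrm{DynEFO}_2$.

*The lower bounds hold even if only insertions occur.*

We first show that a positive answer after a few updates is guaranteed by a constant number of cells. This lemma takes the place of the lemma on types of tuples in [7].

**Lemma 3.3.** *Let $P$ be a DynQF or DynCQ program and $t\ge1$, or let $P$ be a DynEFO program and $t=1$. There is a constant $\ell$ with the following property. If $\alpha$ consists of $t$ updates and $\mathrm{Ans}(\bar c)$ holds in $\alpha(S)$, then there is a set of at most $\ell$ cells such that $\mathrm{Ans}(\bar c)$ holds in $\alpha(S')$ for every state $S'$ over the same domain that agrees with $S$ on these cells.*

*Proof.* Let $m\ge1$ bound the number of symbol occurrences in an update formula or term. The new content of an input cell depends only on its old content and on the update.

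For DynQF, evaluate the formula or term for an auxiliary cell from the inside out. This reads at most $m$ cells. In any state that agrees on those cells, all subterms and subformulas take the same values, by induction. So each new content is determined by at most $m$ old cells, and going back $t$ steps gives $\ell=m^t$.

For DynCQ, suppose an auxiliary cell is true after an update, and fix witnesses for the existential quantifiers. The conjunction then mentions at most $m$ cells, all of which were true before the update. Their truth suffices to make the cell true. Again we obtain $\ell=m^t$.

For DynEFO and $t=1$, fix the witnesses and take the cells mentioned in the quantifier-free part. ∎

Next we define a static problem that has no such small certificates. Let $s$ be a large integer and put
$$q=2^{5s},\qquad N=sq^2,\qquad W=[s]\times[q]\times[q].$$
Thus $|W|=N$ and $\log N=O(s)$.

**Lemma 3.4.** *There are vectors $h_1,\dots,h_N\in[q]^s$ such that, for all functions $f_1,\dots,f_s:[q]\to[0,1]$,*
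$$\left|\frac1N\sum_{b=1}^N\prod_{i=1}^s f_i(h_b(i))-\prod_{i=1}^s\frac1q\sum_{y=1}^q f_i(y)\right|\le4^{-s}.$$

*Proof.* The difference is affine in each single value $f_i(y)$. It therefore suffices to consider the $2^{sq}$ choices of $\{0,1\}$-valued functions.

Choose the vectors independently and uniformly. By Hoeffding's inequality, a fixed choice of functions violates the bound with probability at most
$$2\exp(-2\cdot16^{-s}N)=2\exp(-2^{s+1}sq).$$
This is less than $2^{-sq}$. ∎

Fix such vectors. For $b,c\in[N]$ let
$$T_{b,c}=\{(i,h_b(i),h_c(i)) : i\in[s]\}\subseteq W.$$

A *table* over a set $A$ of *rows* is a set $X\subseteq A\times W$. It is *balanced* if, for all $a\in A$, $i\in[s]$ and $y\in[q]$, exactly $q/2$ values $z$ satisfy $(a,(i,y,z))\in X$. A triple $(a,b,c)$ is *free* in $X$ if no $w\in T_{b,c}$ satisfies $(a,w)\in X$.

Suppose each balanced table $X$ is represented by an assignment $S_X$ of contents to a fixed set of cells. A *certificate* for a triple that is free in $X$ is a set of cells with the following property: the triple is free in every balanced $X'$ for which $S_{X'}$ agrees with $S_X$ on these cells.

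**Proposition 3.5.** *Fix constants $d$ and $\ell$, and let $s$ be sufficiently large. Let $1\le|A|\le N^d$. Consider a representation of the balanced tables over $A$ with at most $d|A|N$ cells and at most $dN$ possible contents per cell. Then some free triple of some balanced table has no certificate of at most $\ell$ cells.*

*Proof.* Assume otherwise, and fix a certificate of at most $\ell$ cells for every free triple of every balanced table. Let $L=|A|N$ be the number of entries of a table. The argument rests on three observations.

1. Every row has many free triples, and their sets $T_{b,c}$ cannot be concentrated in a small part of $W$.
2. A small set of cells contains many certificates for at least half of the rows.
3. The contents of these cells reveal a constant fraction of the table.

We then compare the number of possible contents with the number of tables.

**Observation 1.**

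(a) *In a balanced table, every row occurs in at least $2^{-s-1}N^2$ free triples.*

(b) *If $Z\subseteq W$ and $|Z|\le N/4$, then $T_{b,c}\subseteq Z$ for at most $3\cdot4^{-s}N^2$ pairs $(b,c)$.*

For (a), fix $a$ and $b$. Let $f_i$ be the indicator function of the values $z$ with $(a,(i,h_b(i),z))\notin X$. Each $f_i$ has mean $1/2$. By Lemma 3.4, the fraction of $c$ for which $(a,b,c)$ is free is at least $2^{-s}-4^{-s}\ge2^{-s-1}$.

For (b), let $f_i(y)$ be the fraction of $z$ with $(i,y,z)\in Z$, and let $\rho_i$ be the mean of $f_i$. Fix $b$ and apply Lemma 3.4 to the indicator functions of the sets $\{z:(i,h_b(i),z)\in Z\}$. The fraction of $c$ with $T_{b,c}\subseteq Z$ is at most
$$\prod_i f_i(h_b(i))+4^{-s}.$$
Averaging over $b$ and applying the lemma again gives at most $\prod_i\rho_i+2\cdot4^{-s}$. The mean of the $\rho_i$ is at most $1/4$, so $\prod_i\rho_i\le4^{-s}$ by the inequality of arithmetic and geometric means.

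**Observation 2.** *For every balanced $X$ there is a set $D_X$ of $O(L/s^2)$ cells with the following property. For at least half of the rows $a$, the set $D_X$ contains the certificates of at least $s^{-2\ell}2^{-s-2}N^2$ free triples with row $a$.*

Let $m_a$ be the number of free triples with row $a$. Call a cell *popular for $a$* if it occurs in the certificates of more than $m_a/\sqrt N$ of these triples. At most $\ell\sqrt N$ cells are popular for $a$. Over all rows this gives at most $\ell L/\sqrt N=O(L/s^2)$ cells, and we put all of them into $D_X$.

In addition, sample every cell independently with probability $p=s^{-2}$. Let $Y_a$ count the free triples with row $a$ for which every certificate cell that is not popular for $a$ has been sampled. Then
$$\mathbb E[Y_a]\ge p^\ell m_a.$$

Two of the indicator variables that make up $Y_a$ are independent unless their certificates share a cell that is not popular for $a$. Each triple shares such a cell with at most $\ell m_a/\sqrt N$ triples, itself included. Hence
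$$\mathrm{Var}(Y_a)\le\ell m_a^2/\sqrt N.$$
For large $s$, Chebyshev's inequality yields
$$\Pr\big[Y_a<p^\ell m_a/2\big]\le\frac{4\ell s^{4\ell}}{\sqrt N}\le\frac18.$$

By Markov's inequality, this event occurs for more than half of the rows with probability at most $1/4$. Likewise, more than $2pdL$ cells are sampled with probability at most $1/2$. So some sample avoids both failures, and we add it to $D_X$. Observation 1(a) now gives the stated number of triples.

Define the *type* of $X$ to be the set $D_X$ together with the contents of its cells in $S_X$.

**Observation 3.** *At most $2^{7L/8}$ balanced tables have the same type.*

Fix a type, and let $X$ be a table of this type. Let $Z\subseteq A\times W$ consist of the entries that belong to no balanced table of this type.

Suppose the certificate of a free triple $(a,b,c)$ of $X$ lies in $D_X$. Then the triple is free in every table of this type, so $\{a\}\times T_{b,c}\subseteq Z$.

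For at least half of the rows $a$, Observation 2 provides at least $s^{-2\ell}2^{-s-2}N^2$ such pairs $(b,c)$. For large $s$ this exceeds $3\cdot4^{-s}N^2$. By Observation 1(b), $Z$ has more than $N/4$ entries in each of these rows. Thus $|Z|\ge L/8$. All tables of the type avoid $Z$, which proves the observation.

It remains to count. A cell and its content can be written with $O(\log N)=O(s)$ bits. So there are at most $2^{O(L/s)}$ types, and hence at most $2^{7L/8+O(L/s)}$ balanced tables. But their number is
$$\binom{q}{q/2}^{L/q}\ge\left(\frac{2^q}{q+1}\right)^{L/q}=2^{(1-o(1))L}.$$
This is a contradiction for large $s$. ∎

*Proof of Theorem 3.2.* We start with the upper bounds. The query $\mathrm{Outside}_r$ is first-order definable, so it is in $\mathrm{DynFO}_2$.

For $\mathrm{NoClique}_r$ we maintain binary relations $R_{\mathrm{ins}}$ and $R_{\mathrm{del}}$. Here $R_{\mathrm{op}}(x,y)$ says that the graph would contain an $r$-clique after the update $\mathrm{op}(x,y)$. This is an existential property of the current graph, and the current graph is quantifier-free definable from the previous graph and the last update. Hence both relations have existential update formulas. After $\mathrm{op}(u,v)$, the answer is $\neg R_{\mathrm{op}}(u,v)$, evaluated in the old state.

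For the lower bounds we encode a balanced table $X$ with $|A|=N$ as a graph $G_X$. Its nodes are the four disjoint sets $A,B,C,W$, where $B$ and $C$ are copies of $[N]$, and $r-4$ extra nodes. It has the following edges and no others.

- Each extra node is adjacent to all other nodes.
- Each $b\in B$ is adjacent to each $c\in C$.
- A node $a\in A$ is adjacent to $w\in W$ if $(a,w)\in X$.
- A node $b\in B$ is adjacent to $(i,y,z)\in W$ if $y=h_b(i)$.
- A node $c\in C$ is adjacent to $(i,y,z)\in W$ if $z=h_c(i)$.

The common neighbours of $b$ and $c$ in $W$ are exactly the nodes of $T_{b,c}$. The sets $A,B,C,W$ are independent, so an $r$-clique must contain exactly one node from each of them. Consequently, after inserting $(a,b)$ and $(a,c)$ into $G_X$, there is no $r$-clique if and only if $(a,b,c)$ is free in $X$.

Suppose a binary DynQF or DynCQ program maintains $\mathrm{NoClique}_r$. Let $S_X$ be its state after the edges of $G_X$ have been inserted in some fixed order. This state has $O(N^2)$ cells, each with $O(N)$ possible contents.

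If $(a,b,c)$ is free in $X$, the program accepts after the two insertions. Lemma 3.3 with $t=2$ gives a constant number of cells that force acceptance. Since the program is also correct when started from any $S_{X'}$, these cells form a certificate. This contradicts Proposition 3.5. Statement (2) follows. So does (1), because $\mathrm{DynQF}_2$ is closed under negation of Boolean queries.

For (3), let $G'_X$ be $G_X$ with all edges between $A$ and $C$ added. After the single insertion of $(a,b)$, the node $c$ lies in no $r$-clique if and only if $(a,b,c)$ is free in $X$. Given a binary DynEFO program for $\mathrm{Outside}_r$, let $S_X$ be its state after building $G'_X$. Lemma 3.3 with $t=1$ again yields certificates of constant size, contradicting Proposition 3.5. ∎

Together with Example 3.1, this settles all clique sizes. For $r=2$ it is enough to count edges.

**Corollary 3.6.**

1. *For $r\ge2$, $\mathrm{Clique}_r\in\mathrm{DynQF}_2$ if and only if $r\le3$.*
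2. *On graph queries, $\mathrm{DynCQ}_2\subsetneq\mathrm{DynEFO}_2\subsetneq\mathrm{DynFO}_2$.*

## 4 Dynamic Complexity of Reachability

The previous section showed a weakness of conjunctive updates: they cannot easily certify that something is absent. We now show that this does not prevent them from maintaining reachability.

The inclusion $\mathrm{DynQF}\subseteq\mathrm{DynCQ}$ is known from [21]. We need a slight extension, in which the answer may use existential quantifiers.

**Lemma 4.1.** *Let $P$ be a DynQF program and $\psi(\bar x,\bar z)$ a quantifier-free formula over its symbols. Suppose that $\exists\bar z\,\psi$ defines a query $Q$ in every reachable state. Then $Q\in\mathrm{DynCQ}$. If $P$, its input and $Q$ have arity at most $k$, then $Q\in\mathrm{DynCQ}_{k+1}$.*

*Proof.* Represent truth values by the elements 1 and 2. Replace every relation by its characteristic function. This includes equality, and for $E$ we maintain an auxiliary copy. Provide the Boolean connectives and $\mathrm{ite}$ as built-in functions. Every update is now given by a term composed of function symbols and variables only.

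Replace each function by its graph. An equation $t=v$, for a term $t$ and a variable $v$, then becomes a conjunctive query with one existential variable and one atom per subterm. This gives the update formulas for the graphs.

The truth value of $\psi$ in the new state is also a term $t$ over the old state, obtained by substituting the update terms. We update $\mathrm{Ans}$ by
$$\exists\bar z\,\exists v\,\big(t=v\wedge\mathrm{True}(v)\big),$$
where $\mathrm{True}$ is a built-in unary relation. ∎

**Theorem 4.2.** $\mathrm{Reach}\in\mathrm{DynCQ}$, *with a precomputation that runs in polynomial time.*

*Proof.* For a directed graph $H$ on $[n]$ with adjacency matrix $A_H$, let $M_H=(n+1)I-A_H$. The row sums of $A_H$ are at most $n$, so
$$M_H^{-1}=\sum_{i\ge0}(n+1)^{-i-1}A_H^i .$$
Hence $\det M_H\ne0$, and the integer
$$D_H(u,v)=\det M_H\cdot M_H^{-1}(u,v)$$
is nonzero exactly if $v$ is reachable from $u$ in $H$.

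The absolute values in a row of $M_H$ sum to at most $2n+1\le4^n$. So the determinant and all cofactors have absolute value at most $2^{2n^2}$. Each nonzero one has at most $2n^2$ prime divisors.

*The data.* A *copy* consists of a graph $H$ and, for every number $p<n^{20}$, a flag $\mathrm{Alive}(p)$ and an $n\times n$ matrix $N_p$. Numbers are represented by 20-tuples of domain elements. Primality and modular arithmetic are built in. The invariant is that whenever $p$ is alive, $p$ is a prime not dividing $\det M_H$, and $N_p=M_H^{-1}\bmod p$.

A copy supports two operations.

- *Reset.* Make $H$ empty. Declare alive exactly the primes $p<n^{20}$ that do not divide $n+1$, and set $N_p=(n+1)^{-1}I$ for them.

- *Set the pair $(a,b)$ to present or absent.* Let $\delta\in\{-1,0,1\}$ be the resulting change of $A_H(a,b)$. Modulo a live prime $p$, the determinant is multiplied by
$$\gamma_p=1-\delta N_p(b,a).$$
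If $\gamma_p=0$, then $p$ ceases to be alive. Otherwise we apply the Sherman–Morrison formula [14]:
$$N_p(u,v):=N_p(u,v)+\delta\,\gamma_p^{-1}N_p(u,a)\,N_p(b,v).$$

Both operations preserve the invariant. They are definable by quantifier-free formulas and terms, and so is any fixed sequence of them.

*The schedule.* Since primes die, we keep two copies and restart them in turn. After $t$ updates, copy $j\in\{0,1\}$ has *age* $(t+jn^2)\bmod 2n^2$. The ages are stored by constants. Initially both copies are in the reset state. Number the pairs of nodes from $0$ to $n^2-1$. On an update, a copy of age $i$ does the following.

1. If $i=0$, it resets.
2. It sets the updated pair to its new status in the input graph.
3. If $i<n^2$, it sets pair number $i$ to its current status in the input graph.

At any time, exactly one copy has age at least $n^2$. We call it *ready*. The graph of the ready copy equals the input graph. Indeed, step 3 has copied every pair since the last reset, and step 2 keeps a pair correct once it is correct. During the first $n^2$ updates the claim holds because the input starts out empty.

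*The answer.* We claim that $v$ is reachable from $u$ if and only if the ready copy satisfies
$$\exists p\,\big(\mathrm{Alive}(p)\wedge N_p(u,v)\ne0\big).$$

For a live $p$, we have $N_p(u,v)\ne0$ exactly if $p$ does not divide $D_H(u,v)$. If $v$ is not reachable from $u$, then $D_H(u,v)=0$ and the formula fails.

Suppose $v$ is reachable from $u$. Since its last reset, the copy has performed at most $3n^2$ set operations. A prime below $n^{20}$ fails to be a witness only if it divides $D_H(u,v)$ or one of the at most $3n^2+1$ determinants encountered. This excludes at most
$$(3n^2+2)\cdot2n^2\le10n^4$$
primes. By Chebyshev's bound $\pi(x)\ge x/(2\log_2x)$, there are at least $n^{19}/40>10n^4$ primes below $n^{20}$. So a witness exists.

Lemma 4.1 now gives the DynCQ program. All built-in relations and initial values are computable in time polynomial in $n$. ∎

## 5 Beyond Graphs

Let $E$ now have arity $k\ge2$. A set of $k$ nodes is a *hyperedge* if some ordering of it is in $E$. An *$r$-clique* is a set of $r$ nodes all of whose $k$-element subsets are hyperedges. We write $\mathrm{Clique}^k_r$, $\mathrm{NoClique}^k_r$ and $\mathrm{Outside}^k_r$ for the corresponding queries.

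**Proposition 5.1.** *For $r>k$, $\mathrm{Clique}^k_r\in\mathrm{DynQF}_{r-1}$.*

*Proof.* Let $Z$ be a set of nodes with $k\le|Z|\le r$. Let $f(Z)$ count the $r$-element sets $Y\supseteq Z$ such that every $k$-element subset of $Y$ that is not contained in $Z$ is a hyperedge.

If $|Z|=r$, then $f(Z)=1$. We store the other values, which are initially zero, by functions of arity at most $r-1$. We also store the number $g$ of $r$-cliques. As in Example 3.1, numbers are written in base $n$.

Whether an update changes the status of a $k$-element set $e$ can be tested without quantifiers. If $e$ becomes a hyperedge, then $g$ grows by $f(e)$. The value $f(Z)$ grows by $f(Z\cup e)$ provided that

- $e\not\subseteq Z$ and $|Z\cup e|\le r$, and
- apart from $e$, all $k$-element subsets of $Z\cup e$ that are not contained in $Z$ are hyperedges.

Otherwise $f(Z)$ is unchanged. The amounts added do not depend on the status of $e$, so they are subtracted when $e$ ceases to be a hyperedge. ∎

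**Theorem 5.2.** *Let $k\ge2$ and $r\ge k+2$.*

1. $\mathrm{Clique}^k_r\notin\mathrm{DynQF}_k$.
2. $\mathrm{NoClique}^k_r\in\mathrm{DynEFO}_k\setminus\mathrm{DynCQ}_k$.
3. $\mathrm{Outside}^k_r\in\mathrm{DynFO}_k\setminus\mathrm{DynEFO}_k$.

*Proof.* The upper bounds are obtained as in Theorem 3.2, with $k$-ary relations $R_{\mathrm{op}}$.

For the lower bounds, divide the nodes into $r$ parts: $A_1,\dots,A_{k-1},B,C,W$ of size $N$ each, and $r-k-2$ singletons. The set of rows is $A=A_1\times\dots\times A_{k-1}$. We view a row also as a set of $k-1$ nodes.

Given a balanced table $X$, the hyperedges are the $k$-element sets with at most one node from each part, except for the following sets:

- (i) $a\cup\{w\}$ with $a\in A$, $w\in W$ and $(a,w)\notin X$;
- (ii) those containing some $b\in B$ and some $(i,y,z)\in W$ with $y\ne h_b(i)$;
- (iii) those containing some $c\in C$ and some $(i,y,z)\in W$ with $z\ne h_c(i)$;
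- (iv) $a\cup\{b\}$ with $a\in A$ and $b\in B$;
- (v) $a\cup\{c\}$ with $a\in A$ and $c\in C$.

As $k\ge2$, any two nodes of a clique lie in a common hyperedge. So an $r$-clique has exactly one node from each part.

Insert $a\cup\{b\}$ and $a\cup\{c\}$. By (iv) and (v), every $r$-clique must now contain $a$, $b$ and $c$. By (i)–(iii), these nodes and the singletons form a clique with $w\in W$ exactly if $w\in T_{b,c}$ and $(a,w)\in X$. Hence there is no $r$-clique if and only if $(a,b,c)$ is free.

If exception (v) is dropped, then the single insertion of $a\cup\{b\}$ leaves $c$ outside all $r$-cliques if and only if $(a,b,c)$ is free.

A $k$-ary program has $O(N^k)=O(|A|N)$ cells. So Lemma 3.3 and Proposition 3.5 apply exactly as in the proof of Theorem 3.2. ∎

**Corollary 5.3.** *For every $k\ge2$, the following inclusions are strict already on $k$-ary inputs.*

1. $\mathrm{DynCQ}_k\subsetneq\mathrm{DynEFO}_k\subsetneq\mathrm{DynFO}_k$.
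2. $\mathrm{DynQF}_k\subsetneq\mathrm{DynQF}_{k+1}$.
3. $\mathrm{DynEFO}_k\subsetneq\mathrm{DynEFO}_{k+1}$.
4. $\mathrm{DynCQ}_k\subsetneq\mathrm{DynCQ}_{k+2}$.

*Proof.* Let $r=k+2$. Theorem 5.2 gives (1) and all the lower bounds. The upper bound in (2) is Proposition 5.1. Applying Lemma 4.1 to that program shows $\mathrm{NoClique}^k_r\in\mathrm{DynCQ}_{k+2}$, which gives (4).

For (3), maintain $(k+1)$-ary relations $R_{\mathrm{op}}(\bar y,x)$ stating that $x$ would lie in an $r$-clique after the update $\mathrm{op}(\bar y)$. They have existential update formulas, and $\mathrm{Outside}^k_r$ is read off by negating them. ∎

## 6 Conclusion

We have extended the method of counting types from sets of nodes to sampled sets of cells. This gives lower bounds for binary auxiliary data on graphs in DynQF, DynCQ and DynEFO. It also separates DynCQ, DynEFO and DynFO at every fixed arity $k\ge2$. At the same time, conjunctive updates turn out to be strong enough for directed reachability. Several questions remain.

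- Is there a polynomial-time graph query outside binary DynFO? Our argument needs certificates of constant size. For DynEFO it provides them for one update only, which is why Theorem 3.2(3) uses a unary query.
- Is there a polynomial-time graph query outside ternary DynQF? With $n^3$ cells, the sampling rate would have to be polynomially small, and too few certificates would survive in our argument.
- Do DynCQ, DynEFO and DynFO differ when the arity is unrestricted?
- Is the complement of reachability in DynCQ? Can the existential quantifier in Theorem 4.2 be removed, so that reachability is in DynQF?
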